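\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{B_2^n}
\newcommand{\s}{\mathbb S^{n-1}}
\newcommand{\vol}[2][n]{\left|#2\right|_{#1}}
\newcommand{\Vol}[1]{\vol[nm]{#1}}

\title{A short proof of the Polar Schneider inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52A40}
\keywords{Difference body, polarity, Steiner symmetrization}

\begin{document}

\begin{abstract}
In 2025, Haddad, Langharst, Livshyts and Putterman proved that, among convex bodies of a given volume, the polar of Schneider's $m$th-order difference body is largest exactly for ellipsoids. Their proof rests on the Rogers-Brascamp-Lieb-Luttinger inequality and on the non-symmetric Blaschke-Santal\'o inequality with its equality case. We prove the full theorem without either of them. The argument consists of one Steiner symmetrization of the polar of a maximizer and two applications of the Brunn-Minkowski inequality.
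\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^n$ be a convex body, that is, a compact convex set with interior points, and write $\vol[d]{\cdot}$ for $d$-dimensional volume. Rogers and Shephard \cite{RS57} showed that simplices maximize the volume of the difference body $K+(-K)$ when $\vol{K}$ is fixed. R.~Schneider \cite{Sch70} extended their theorem to the $m$th-order difference body
\[
D^m(K)=\Big\{(x_1,\dots,x_m)\in(\R^n)^m: K\cap(K+x_1)\cap\dots\cap(K+x_m)\neq\emptyset\Big\},
\]
and conjectured that ellipsoids minimize its volume.

The polar of a convex body $M\subset\R^d$ with the origin in its interior is $M^\circ=\{x:\langle x,y\rangle\le1\text{ for all }y\in M\}$. Put $D^{m,\circ}(K)=(D^m(K))^\circ$, and let $\B$ be the Euclidean unit ball. The subject of this note is the Polar Schneider inequality of J.~Haddad, D.~Langharst, G.~V.~Livshyts and E.~Putterman \cite[Theorem 1]{HLLP25}.

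\begin{theorem}\label{t:main}
For all $m,n\in\N$ and every convex body $K\subset\R^n$,
\[
\Vol{D^{m,\circ}(K)}\vol{K}^m\le\Vol{D^{m,\circ}(\B)}\vol{\B}^m .
\]
Equality holds exactly when $K$ is an ellipsoid.
\end{theorem}

In \cite{HLLP25}, this is deduced from two substantial theorems. The rearrangement inequality of Rogers \cite{Rog57} and Brascamp, Lieb and Luttinger \cite{BLL74} bounds $\Vol{D^{m,\circ}(K)}$ in terms of $\vol{K^\circ}$. The Blaschke-Santal\'o inequality
\begin{equation}\label{eq:BS}
\vol{K}\vol{K^\circ}\le\vol{\B}^2,
\end{equation}
valid when $K$ or $K^\circ$ has its centroid at the origin, then gives the estimate, and the equality case of \eqref{eq:BS}, due to Petty \cite{Pet85}, identifies the maximizers. The two further arguments in \cite{HLLP25} concern symmetric bodies and do not treat equality.

Our proof uses neither theorem. It needs only the Brunn-Minkowski inequality, the John ellipsoid and Blaschke's selection theorem. Let $S_v$ be Steiner symmetrization in the direction $v\in\s$ and, for $K$ with the origin in its interior, set
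\[
K_v=\big(S_v(K^\circ)\big)^\circ .
\]
Passing from $K$ to $K_v$ never decreases $\Vol{D^{m,\circ}(K)}$, and it does not decrease $\vol{K}$ if $v^\perp$ bisects the volume of $K$. Since $D^m(K)$ is unchanged by translations of $K$, the bisection can be arranged separately for each $v$. A maximizer therefore gives equality in every direction, and we show that equality produces an affine reflection of $K$. No sequence of symmetrizations, centroid or Santal\'o point is involved.

The closest earlier work is that of M.~Meyer and A.~Pajor \cite{MP90} on \eqref{eq:BS}. The operation $K\mapsto K_v$ and the inequality $\vol{K_v}\ge\vol{K}$ are theirs. So is the one-variable computation in its proof, which establishes a case of a lemma of K.~Ball \cite{Bal88} going back to Busemann \cite{Bus49}; see \cite[Lemma 2]{MR06}. The laborious part of that approach is the equality case. Slicing $K$ shows that opposite sections are translates of each other, and one must still prove that the translation is linear in the height. Meyer and Reisner \cite[Proposition 7 and Lemma 8]{MR06} do so, for general shadow systems, by reducing to the plane and solving a differential equation. We slice the \emph{cone over} $K$ instead. One section of the cone records all sections of $K$ beyond a given height, so the linearity comes directly from the equality case of the Brunn-Minkowski inequality. This device, and the merging of the two steps of \cite{HLLP25} into a single symmetrization, are what this note adds.

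Section~\ref{sec:steiner} treats the volume of $K_v$. Theorem~\ref{t:main} is proved in Section~\ref{sec:proof}. In Section~\ref{sec:BS}, which is not needed for the proof, we observe that \eqref{eq:BS} is a limiting case of Theorem~\ref{t:main}.

\section{Steiner Symmetrization and Polarity}\label{sec:steiner}

We write $h_K(x)=\max_{y\in K}\langle x,y\rangle$ for the support function of $K$. If the origin is interior to $K$, the gauge $\|x\|_K=\inf\{s>0:x\in sK\}$ equals $h_{K^\circ}(x)$, and $K^{\circ\circ}=K$. Given $v\in\s$, we denote the point $y+tv$, with $y\in v^\perp$ and $t\in\R$, by $(y,t)$. The Steiner symmetral of a convex body $L$ is
\begin{equation}\label{eq:steiner}
S_vL=\Big\{\Big(y,\frac{t-t'}{2}\Big):(y,t),(y,t')\in L\Big\}.
\end{equation}
It is a convex body, symmetric about $v^\perp$, and it has the origin in its interior if $L$ does. In particular, $K_v$ is symmetric about $v^\perp$.

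We use the Brunn-Minkowski inequality \cite[Section 7.1]{Sch14} in its multiplicative form: if $A,A'\subset\R^d$ are convex bodies and $\lambda,\mu>0$ satisfy $\lambda+\mu=1$, then
\begin{equation}\label{eq:BM}
\vol[d]{\lambda A+\mu A'}\ge\vol[d]{A}^{\lambda}\vol[d]{A'}^{\mu},
\end{equation}
with equality only if $A'$ is a translate of $A$.

\begin{lemma}\label{l:volume}
Let $K\subset\R^n$ be a convex body with the origin in its interior, and suppose that $v^\perp$ bisects its volume. Then $\vol{K_v}\ge\vol{K}$. If equality holds, there is $w\in v^\perp$ such that the map $T(y,t)=(y+tw,-t)$ preserves $K$.
\end{lemma}

\begin{proof}
The cone $\{(x,s):x\in sK,\ 0\le s\le1\}$ is a convex body in $\R^{n+1}$. Consider its parallel sections
\[
C(t)=\{(y,s)\in v^\perp\times\R:\|(y,t)\|_K\le s\le1\},\qquad f(t)=\vol{C(t)},
\]
and define $C_v(t)$ and $g(t)$ in the same way from $K_v$. As $v^\perp$ bisects both $K$ and $K_v$, Fubini's theorem gives
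\[
\int_0^\infty f=\int_{-\infty}^0f=\frac{\vol{K}}{2(n+1)}=:V,
\qquad
\int_0^\infty g=\frac{\vol{K_v}}{2(n+1)} .
\]

For $a,b>0$, set
\[
\lambda=\frac b{a+b},\qquad\mu=\frac a{a+b},\qquad c=\frac{2ab}{a+b},
\]
so that $\lambda a=\mu b=c/2$. For $y,y'\in v^\perp$ and $(z,t),(z,t')\in K^\circ$, we have
\[
\Big\langle(\lambda y+\mu y',c),\Big(z,\frac{t-t'}2\Big)\Big\rangle
=\lambda\big\langle(y,a),(z,t)\big\rangle+\mu\big\langle(y',-b),(z,t')\big\rangle .
\]
Taking the supremum and using \eqref{eq:steiner}, we find
\[
\|(\lambda y+\mu y',c)\|_{K_v}\le\lambda\|(y,a)\|_K+\mu\|(y',-b)\|_K,
\]
and hence
\begin{equation}\label{eq:inclusion}
\lambda C(a)+\mu C(-b)\subseteq C_v(c).
\end{equation}

The function $f$ is positive and continuous on the interior of its support, an open interval containing $0$. For $p\in(0,V)$, define $a=a(p)$ and $b=b(p)$ by
\[
\int_0^{a}f=\int_{-b}^0f=p .
\]
These functions are $C^1$, tend to $0$ with $p$, and satisfy $a'=1/f(a)$ and $b'=1/f(-b)$. By the weighted arithmetic-geometric mean inequality,
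\[
c'=2\Big(\lambda\,\frac{\lambda}{f(a)}+\mu\,\frac{\mu}{f(-b)}\Big)
\ge\frac{2\lambda^\lambda\mu^\mu}{f(a)^\lambda f(-b)^\mu}.
\]
Combining this with \eqref{eq:inclusion} and \eqref{eq:BM}, we obtain
\begin{equation}\label{eq:chain}
g(c)\,c'\ \ge\ \frac{\vol{\lambda C(a)+\mu C(-b)}}{\vol{C(a)}^\lambda\vol{C(-b)}^\mu}\cdot2\lambda^\lambda\mu^\mu
\ \ge\ 2\lambda^\lambda\mu^\mu\ \ge\ 1 .
\end{equation}
The last step is the strict convexity of $x\log x$, and it is an equality only for $\lambda=\mu$. Since $c$ is increasing,
\[
\int_0^\infty g\ge\int_0^Vg(c(p))\,c'(p)\,dp\ge V,
\]
which says that $\vol{K_v}\ge\vol{K}$.

Suppose that equality holds. Then \eqref{eq:chain} is a chain of equalities for almost every $p$. For such $p$ we have $a=b$, and $C(-a)$ is a translate of $C(a)$. The coordinate $s$ has maximum $1$ on both sets, so the translation vector can be written as $(aw_a,0)$ with $w_a\in v^\perp$. Let $K(t)=\{y:(y,t)\in K\}$. The slice of $C(\pm a)$ at level $s\in(0,1]$ is $sK(\pm a/s)$. Comparing slices and putting $t=a/s$, we get
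\[
K(-t)=K(t)+tw_a\qquad\text{for all }t\ge a,
\]
and this holds for arbitrarily small values of $a$. Fix $t_0>0$ with $K(t_0)\ne\emptyset$. Since $K(t_0)$ is compact, the identity at $t=t_0$ shows that $w_a$ is the same vector $w$ for all of these values $a\le t_0$. Thus $K(-t)=K(t)+tw$ for all $t>0$, and hence for all $t\in\R$. This means that $TK=K$.
\end{proof}

\section{The Polar Schneider inequality}

We begin with the volume formula from \cite{HLLP25}, whose derivation takes a few lines. For $x=(x_1,\dots,x_m)\in(\R^n)^m$, we always write $x_0=-(x_1+\dots+x_m)$. By definition,
\begin{equation}\label{eq:Dm}
D^m(K)=\{(z_0-z_1,\dots,z_0-z_m):z_0,\dots,z_m\in K\},
\end{equation}
so that $h_{D^m(K)}(-x)=\sum_{i=0}^mh_K(x_i)$. If $M\subset\R^d$ is a convex body with the origin in its interior, then
\begin{equation}\label{eq:layer}
e^{-h_M(x)}=\int_0^\infty\mathbf 1_{rM^\circ}(x)\,e^{-r}\,dr,
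\end{equation}
and therefore $\int_{\R^d}e^{-h_M}=d!\vol[d]{M^\circ}$. With $M=D^m(K)$, this reads
\begin{equation}\label{eq:formula}
(nm)!\,\Vol{D^{m,\circ}(K)}=\int_{\R^{nm}}\prod_{i=0}^me^{-h_K(x_i)}\,dx .
\end{equation}

\subsection{Proof of Theorem~\ref{t:main} using one symmetrization}\label{sec:proof}

The next lemma is the elementary case of the rearrangement principle of \cite{Rog57,BLL74} in which the sets are convex and there is only one direction. We prove it by the standard fiber argument.

\begin{lemma}\label{l:difference}
Let $K\subset\R^n$ be a convex body with the origin in its interior, and let $v\in\s$. Then $\Vol{D^{m,\circ}(K_v)}\ge\Vol{D^{m,\circ}(K)}$.
\end{lemma}

\begin{proof}
Let $L=K^\circ$. For $r=(r_0,\dots,r_m)\in(0,\infty)^{m+1}$, put
\[
P_r(L)=\{x\in(\R^n)^m:x_i\in r_iL\text{ for }i=0,\dots,m\}.
\]
Inserting \eqref{eq:layer} into each factor of \eqref{eq:formula} gives
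\[
(nm)!\,\Vol{D^{m,\circ}(K)}=\int_{(0,\infty)^{m+1}}\Vol{P_r(L)}\,e^{-(r_0+\dots+r_m)}\,dr .
\]
Since $(K_v)^\circ=S_vL$, it suffices to show that $\Vol{P_r(S_vL)}\ge\Vol{P_r(L)}$.

Write $x_i=(y_i,t_i)$ and fix $y_1,\dots,y_m$. Let $F$ and $F_v$ be the compact convex sets of those $t=(t_1,\dots,t_m)$ for which $x$ lies in $P_r(L)$ and in $P_r(S_vL)$, respectively. If $t,t'\in F$, then $(y_i,(t_i-t_i')/2)\in r_iS_vL$ for $i=0,\dots,m$, by \eqref{eq:steiner}. As $t_0$ is a linear function of $t$, this means that
\[
\tfrac12F+\tfrac12(-F)\subseteq F_v .
\]
Hence $\vol[m]{F_v}\ge\vol[m]{F}$, by \eqref{eq:BM} if $\vol[m]{F}>0$ and trivially otherwise. Integrating over $y_1,\dots,y_m$ completes the proof.
\end{proof}

Recall that a convex body $K$ contains a unique ellipsoid of maximal volume, its John ellipsoid, and that $K\subseteq n\B$ when this ellipsoid is $\B$ \cite[Section 10.12]{Sch14}. The use of this uniqueness to recognize ellipsoids from their affine symmetries is classical; see \cite{DLL57}.

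\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\Phi(K)=\Vol{D^{m,\circ}(K)}\vol{K}^m$. By \eqref{eq:Dm}, an invertible affine map $x\mapsto Ax+z$ applied to $K$ acts on $D^m(K)$ as $A\oplus\dots\oplus A$, and so multiplies $\Vol{D^{m,\circ}(K)}$ by $|\det A|^{-m}$. Thus $\Phi$ is affine invariant, and it takes all of its values on the family of convex bodies with $\B\subseteq K\subseteq n\B$. This family is compact in the Hausdorff metric by Blaschke's selection theorem \cite[Section 1.8]{Sch14}, and $\Phi$ is continuous on it by \eqref{eq:formula} and dominated convergence. Hence $\Phi$ attains its maximum. As $\Phi$ is constant on ellipsoids, it remains to show that every maximizer $K$ is an ellipsoid. We may assume that the John ellipsoid of $K$ is $\B$.

Fix $v\in\s$, and choose an interior point $z$ of $K$ such that $z+v^\perp$ bisects the volume of $K$. By Lemmas~\ref{l:volume} and~\ref{l:difference}, neither factor of $\Phi$ decreases when $K-z$ is replaced by $(K-z)_v$. Maximality forces equality in Lemma~\ref{l:volume}, so $K$ is preserved by $x\mapsto z+T(x-z)$, with $T$ as in that lemma. This affine map also preserves the John ellipsoid $\B$. It therefore fixes the origin, coincides with $T$, and is orthogonal. Since $T$ fixes $v^\perp$ pointwise and is not the identity, it is the orthogonal reflection in $v^\perp$.

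Thus $K$ is symmetric about every hyperplane through the origin. These reflections generate the orthogonal group, so $K$ is a ball.
\end{proof}

\subsection{A connection to the Blaschke-Santal\'o inequality}\label{sec:BS}

It is noted in \cite{HLLP25} that the case $m=1$ of Theorem~\ref{t:main} contains \eqref{eq:BS} for origin-symmetric bodies. The general case appears as $m\to\infty$. Since \eqref{eq:BS} is symmetric in $K$ and $K^\circ$, suppose that $K^\circ$ has its centroid at the origin. By \eqref{eq:layer}, $\varphi=e^{-h_K}/(n!\vol{K^\circ})$ is a bounded, continuous probability density with mean zero and finite covariance. For such a density, the local central limit theorem \cite[Section 19]{BR76} shows that $N^{n/2}\varphi^{*N}(0)$ has a finite positive limit, where $\varphi^{*N}$ is the $N$-fold convolution. Formula \eqref{eq:formula} says that
\[
(nm)!\,\Vol{D^{m,\circ}(K)}=\big(n!\vol{K^\circ}\big)^{m+1}\varphi^{*(m+1)}(0).
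\]
Applying this to $K$ and to $\B$, we obtain
\[
\lim_{m\to\infty}\left(\frac{\Vol{D^{m,\circ}(K)}\vol{K}^m}{\Vol{D^{m,\circ}(\B)}\vol{\B}^m}\right)^{1/m}
=\frac{\vol{K}\vol{K^\circ}}{\vol{\B}^2}.
\]
So Theorem~\ref{t:main} implies \eqref{eq:BS} without any symmetry assumption.

\end{document}
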